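\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\gim}{\gimel 2}
\newcommand{\pole}{{\bot\!\!\!\bot}}
\newcommand{\fv}[1]{\lVert #1\rVert}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\ia}{\hookrightarrow}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\St}{\operatorname{St}}
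\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\code}{\operatorname{code}}

\title{Characteristic Boolean algebras in classical realizability:\\
isomorphism types and second-order theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geoffroy proved that the characteristic Boolean algebra $\gim$ of a classical realizability model can have any nontrivial finite isomorphism type, and later that it can have any nontrivial first-order theory. We show that it can have any nontrivial isomorphism type: every Boolean algebra with at least two elements is the characteristic algebra of a full second-order structure whose theory is the theory of a pole. For countable algebras, an isomorphism is realized in the original countable $\lambda_c$-calculus. We then determine all the second-order theories that $\gim$ can have. They are the extensions of the theory of Boolean algebras with an ultrafilter, taken in a semantics which allows forcing and failures of choice.
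\end{abstract}

\section{Introduction}

\paragraph{Characteristic Boolean algebras}
In Krivine's classical realizability, formulas specify programs of the $\lambda_c$-calculus, and the formulas that have a proof-like realizer form a classical theory. Every model of such a theory contains a Boolean algebra $\gim$. In the case of forcing it is $\{0,1\}$, and the unusual features of other realizability models are usually traced back to it. One therefore wants to know which Boolean algebras occur.

Krivine obtained an atomless algebra \cite{K2}, then the four-element algebra and the countable atomless algebra \cite{K3}. Geoffroy related the size of $\gim$ to nondeterminism, and obtained every finite algebra with at least two elements \cite{G18}. He later proved that the first-order theories of $\gim$ are exactly the deductively closed extensions of the theory of Boolean algebras with at least two elements \cite{G22}. This is the strongest general result that we know of.

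\paragraph{Beyond first order}
Elementary equivalence does not tell whether an infinite algebra is countable, or complete, or how many ultrafilters it has. The realizability language is second-order and can ask such questions. We answer them in two steps. First, we make $\gim$ isomorphic to a given algebra $\B$ without adding or losing any relation on it. Second, we find all the second-order theories of $\gim$. These are not just the theories of ordinary Boolean algebras: for instance, $\gim$ may have more than two elements and only one ultrafilter. One constraint is known, since Krivine proved that $\gim$ always has an ultrafilter \cite{K4}. We show that, in a precise sense, there is no other.

\paragraph{Method}
The natural candidate for the set of individuals is a Boolean power of $\N$. However, realizability requires a \emph{generic predicate}, from which all predicates are obtained by substitution. Frey and Streicher observed that even the finite powers $I\mapsto I^n$, $n>1$, have none when all subsets are admitted \cite{FS}. We keep one stalk of the Boolean power standard and replace the others by an ultrapower. We then admit only those predicates that read a bounded amount of information from the nonstandard stalks.

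Miquel showed in general how to pass from a generic predicate to a realizability interpretation \cite{Miq}. We use a direct construction in the $\lambda_c$-calculus, whose consistency proof borrows Geoffroy's idea of running one process with variable instructions. For the converse, we combine Krivine's ultrafilter with an argument on infinitary theories, of a kind familiar from proofs of Bukovsk\'y's theorem \cite{Buk}. A comparison of realizability with symmetric extensions was undertaken by Karagila \cite{Kar}, on particular models.

\paragraph{Outline}
Section~\ref{s:sem} fixes the setting. Section~\ref{s:power} builds the Boolean power and its generic predicate, and Section~\ref{s:pole} builds the pole. Sections~\ref{s:iso} and~\ref{s:theories} prove the main results:
\begin{itemize}
\item With enough instructions, every Boolean algebra with at least two elements is $\gim$ up to isomorphism, with its full second-order theory (Theorem~\ref{t:iso}).
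\item For countable algebras, an isomorphism is realized in the countable calculus of \cite{G18} (Theorem~\ref{t:count}).
\item The second-order theories of $\gim$ are exactly the deductively closed sets which contain all \emph{generically valid} sentences (Theorem~\ref{t:main}).
\end{itemize}

\section{Classical realizability semantics}\label{s:sem}

We work in ZFC. We follow \cite{G18}, except that the set of instructions may have any cardinality.

\subsection{The computational model}

Let $\Gamma$ be a set of \emph{instructions}, some of which are declared \emph{unrestricted}. Terms and stacks are given by
\[
t,u::=x\mid tu\mid\lambda x.t\mid\cc\mid k_\pi\mid\gamma\quad(\gamma\in\Gamma),
\qquad
\pi::=\omega_n\mid t\cdot\pi\quad(n\in\N,\ t\text{ closed}).
\]
We write $\Lambda$ for the set of closed terms and $\Pi$ for the set of stacks. A \emph{process} is a pair $t\star\pi\in\Lambda\times\Pi$. Evaluation is the preorder generated by the deterministic rules
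\begin{align*}
tu\star\pi&\succ t\star u\cdot\pi, & \lambda x.t\star u\cdot\pi&\succ t[x:=u]\star\pi,\\
\cc\star t\cdot\pi&\succ t\star k_\pi\cdot\pi, & k_\rho\star t\cdot\pi&\succ t\star\rho.
\end{align*}
There is no rule for instructions. A closed term without continuations $k_\pi$ is \emph{proof-like} if all its instructions are unrestricted, and \emph{pure} if it has no instruction. The \emph{countable calculus} is the one with $\aleph_0$ instructions of each kind.

A \emph{pole} is a set $\pole$ of processes such that $p\succ q\in\pole$ implies $p\in\pole$. A \emph{realizability structure} is a set of poles. We identify a pole with its singleton.

\subsection{The realizability language}

First-order terms are built from variables and all functions $\N^k\to\N$. Formulas are
\[
A,B::=X(\bar a)\mid F(\bar a)\mid\bot\mid A\to B\mid(a=b)\ia A\mid\forall x\,A\mid\forall X\,A,
\]
where $F:\N^k\to\Pow(\Pi)$ is a \emph{parameter}. Equality and the other connectives have their usual second-order encodings, and $a\ne b$ stands for $(a=b)\ia\bot$. We omit the connectives $\cap$ and $\cup$ of \cite{G18}, which have no logical reading.

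Given a pole, put $F^\pole=\{t:\forall\pi\in F\ \ t\star\pi\in\pole\}$ for $F\subseteq\Pi$. A closed formula has a falsity value $\fv A\subseteq\Pi$ and a set of \emph{realizers} $|A|=\fv A^\pole$. The falsity value of $F(\bar a)$ is the value of $F$ at $\bar a$, and
\[
\fv\bot=\Pi,\qquad \fv{A\to B}=\{t\cdot\pi:t\in|A|,\ \pi\in\fv B\}.
\]
The set $\fv{(a=b)\ia A}$ is $\fv A$ if $a$ and $b$ have the same value, and $\emptyset$ otherwise. Quantifiers are unions, over $\N$ and over all parameters of the right arity.

The \emph{theory} $\Th(\mathcal S)$ of a structure $\mathcal S$ consists of the closed formulas that have a proof-like realizer common to all poles of $\mathcal S$. The structure is \emph{consistent} if $\bot\notin\Th(\mathcal S)$. We use three facts from \cite[Section 2]{G18}. Classical deductions are realized by pure terms (adequacy). The connective $\ia$ is equivalent to implication, with pure realizers. Horn clauses that are true in $\N$ have pure realizers. All these realizers are independent of the pole.

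\subsection{The characteristic Boolean algebra}

Let $\gim(x)$ be the equation $\min(x+1,2)=x+1$. The Boolean operations of $\{0,1\}$ make $\gim$ a Boolean algebra. Let $\Nat(x)$ be $\forall Z\,(\forall y(Z(y)\to Z(y+1))\to Z(0)\to Z(x))$.

\begin{notation}
A \emph{sentence} is a closed second-order formula of the language of Boolean algebras, with relation variables of any arity. For a sentence $A$, the formula $\gim\models A$ is obtained by relativizing the first-order quantifiers to $\gim$. We write $\Th_2(\mathcal S)$ for the set of sentences $A$ such that $\gim\models A$ belongs to $\Th(\mathcal S)$.
\end{notation}

\subsection{Generic algebras}

An object is \emph{ground} if it belongs to the universe $V$, as opposed to a generic extension $V[G]$ by set forcing. Calculi, poles and theories are always ground. A \emph{ground formula} is a formula of $L_{\infty\omega}$ that belongs to $V$. Its variables are among $v_0,v_1,\dots$, and finitely many are free in each subformula.

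\begin{definition}
A \emph{generic algebra} is a structure $\A$ in some $V[G]$, for a ground relational vocabulary, in which designated symbols define a Boolean algebra $\B\subseteq\A$ with at least two elements and an ultrafilter $D$ of $\B$. A relation on $\A$ is \emph{admissible} if a ground formula defines it, with finitely many parameters from $\A$.

A sentence is \emph{true in} $\A$ if it holds in $\B$ when second-order quantifiers range over the admissible relations on $\B$. It is \emph{generically valid} if it is true in every generic algebra.
\end{definition}

\begin{remark}
A ground Boolean algebra, with an ultrafilter and a predicate for each element, is a generic algebra in which all relations are admissible.

More generally, let $W$ be a transitive model of ZF with $V\subseteq W\subseteq V[G]$, such as a symmetric extension, and let $\B,D\in W$. Take $\A=(W_\alpha,\in,\B,D)$ for a large limit $\alpha$. The admissible relations on $\B$ are then exactly those of $W$. Indeed, each of the latter is available as a parameter, and $W$ can evaluate ground formulas in $\A$.
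\end{remark}

\section{A Boolean power with a generic predicate}\label{s:power}

In this section and the next, we fix a forcing notion and a name for a generic algebra $\A$, in which further symbols define a nonempty linear order $L$. We argue in an arbitrary generic extension. \emph{No ground object that we construct will depend on the generic filter.} For Section~\ref{s:iso}, the reader may take the forcing trivial and $L$ a single point. The letters $I,J$ denote nonempty ground sets.

\subsection{Lifting}

Fix a ground nonprincipal ultrafilter $U$ on $\N$. Let ${}^*I$ be the ultrapower of $I$ by $U$, iterated along $L$ \cite[Section 6.5]{CK}. Its elements are written $f(l_1,\dots,l_n)$, with $f:\N^n\to I$ ground and $l_1<\dots<l_n$ in $L$. A ground relation $S$, possibly equality, holds of $f_1(\bar l),\dots,f_r(\bar l)$ if
\[
\{\bar k\in\N^n:S(f_1(\bar k),\dots,f_r(\bar k))\}
\]
belongs to the $n$-th Fubini power of $U$. Elements with different supports are compared by adding dummy arguments. \L o\'s's theorem holds, $I\subseteq{}^*I$, and ${}^*2=2$. The points of $L$ are distinct infinite elements of ${}^*\N$.

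\begin{lemma}[Overspill]\label{l:over}
Let $S\subseteq\N\times I\times J$ be ground, with $S(m+1,z,y)$ implying $S(m,z,y)$. Let $z\in{}^*I$. If for each $m\in\N$ some $y\in{}^*J$ satisfies $S(m,z,y)$, then a single $y$ does so for all $m\in\N$.
\end{lemma}
\begin{proof}
Let $w(k,z)$ be a ground function that returns a witness for the largest $m\le k$ which has one, if there is such an $m$. Take $y=w(l,z)$ for any $l\in L$.
\end{proof}

\begin{definition}
Let $\St(\B)$ be the Stone space of $\B$; we identify its clopen sets with the elements of $\B$. We denote by $\Delta I$ the set of locally constant maps $x:\St(\B)\to{}^*I$ such that $x(D)\in I$.
\end{definition}

Each $x\in\Delta I$ takes finitely many values, and $I\subseteq\Delta I$ through the constant maps. We have $\Delta(I\times J)=\Delta I\times\Delta J$, and $\Delta2\cong\B$. Ground functions are \emph{lifted} pointwise. A ground relation holds of lifted elements if it holds at every point of $\St(\B)$. We write $\eps$ for the lift of $\in$. Negations and disjunctions are not preserved by lifting, but the following statements are.

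\begin{lemma}[Transfer]
Let $\phi$ and $\psi$ be finite conjunctions of ground relations between ground terms. If $\forall\bar x(\phi\to\exists\bar y\,\psi)$ or $\forall\bar x(\phi\to\bot)$ is true in $V$, then it is true of the lifted sets.
\end{lemma}
\begin{proof}
Replace $\bar y$ by ground Skolem functions, and apply \L o\'s's theorem at each point.
\end{proof}

\subsection{Definable relations}

A \emph{scheme} for $I$ is a ground tuple $s=(i;f_1,\dots,f_r)$, with $i\in I$ and $f_j:\N^n\to I$. An \emph{argument} for $s$ is a tuple $\bar a=(b_0,\dots,b_r,l_1,\dots,l_n)$, where the $b_j$ partition $1$ in $\B$, $b_0\in D$, and $l_1<\dots<l_n$. We write $s(\bar a)$ for the element of $\Delta I$ equal to $i$ on $b_0$ and to $f_j(\bar l)$ on $b_j$. Every element of $\Delta I$ has this form.

\begin{definition}
A relation $R$ between lifted sets, given in each generic extension, is \emph{definable} if there is a ground family of ground formulas $\phi_{s_1\dots s_k}$ such that, in every extension and for all schemes and arguments,
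\[
R(s_1(\bar a_1),\dots,s_k(\bar a_k))\iff\A\models\phi_{s_1\dots s_k}(\bar a_1,\dots,\bar a_k).
\]
A family $(R_i)_{i\in I}$ is \emph{uniformly definable} if these formulas are given by a ground function of $i$.
\end{definition}

\begin{lemma}\label{l:def}
Lifted ground relations are definable, and so is the property $x(D)=i$. Definable relations are closed under Boolean operations, quantification over $\Delta I$, and unions and intersections of uniformly definable families. All of this holds uniformly.
\end{lemma}
\begin{proof}
The lift of $S$ holds of $s_1(\bar a_1),\dots,s_k(\bar a_k)$ if, whenever pieces chosen from the $k$ partitions have a nonzero meet, $S$ holds of the corresponding values. The latter condition depends only on $S$, the schemes, and the relative order of the points of $L$ involved. So the whole is expressed by a finite formula. The value $x(D)$ is read off the scheme. An existential quantifier over $\Delta I$ becomes a disjunction over all schemes, followed by quantifiers over arguments. The rest is immediate.
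\end{proof}

\subsection{Tame predicates}

\begin{definition}
A \emph{trace} on $I$ is a ground sequence $g=(g_m)_{m\in\N}$ of functions on $I$ such that $g_m$ takes at most $\beth_m$ values. For $x,x'\in\Delta I$, we write $x\approx_gx'$ if $x(D)=x'(D)$ and $g_m(x)=g_m(x')$ for all $m\in\N$. A set $R\subseteq\Delta I$ is \emph{tame} if it is definable and there is a trace $g$ such that, in every extension, $R$ is invariant under $\approx_g$.
\end{definition}

Every definable subset of $\Delta(\N^k)$ is tame: take the identity for $g_0$. Let $K=\prod_{m\in\N}\beth_m$, computed in $V$. For $z,z'\in\Delta K$, write $z\sim z'$ if $z_m=z'_m$ for all $m\in\N$.

\begin{proposition}\label{p:generic}
There are a ground set $\Sigma$ and a tame set $T\subseteq\Delta\Sigma$ such that every tame $R\subseteq\Delta I$ has the form $\{x:f(x)\in T\}$ for some ground $f:I\to\Sigma$.
\end{proposition}
\begin{proof}
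Call two ground formulas equivalent if they are forced to define the same relation in $\A$. Fix a set of names for the elements of $\A$. The class of a formula is determined by which conditions force it of which tuples of these names. Hence there is a ground set $\Phi$ of representatives.

Let $\mathcal C$ be the ground set of all maps that send each scheme for $K$ to a formula of $\Phi$ of the appropriate arity. For $c\in\mathcal C$, put
\[
[c]=\{z\in\Delta K: z\sim s(\bar a)\text{ for some scheme $s$ and argument $\bar a$ with }\A\models c(s)(\bar a)\}.
\]
These sets are $\sim$-invariant and uniformly definable. Conversely, every uniformly definable family of $\sim$-invariant sets has the form $([c_i])_i$ for a ground map $i\mapsto c_i$. Put
\[
\Sigma=\mathcal C\times K,\qquad T=\{(c,z)\in\Delta\Sigma: z\in[c(D)]\}.
\]
Then $T$ is tame, for the trace $(c,z)\mapsto z_m$.

Let $R$ be tame for a trace $g$. We may assume that $g_m$ maps into $\beth_m$, so that $g$ is a map $I\to K$. The sets
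\[
R_i=\{z\in\Delta K:\exists x'\in R\ \ (x'(D)=i\text{ and }g(x')\sim z)\}
\]
are $\sim$-invariant and uniformly definable. Write $R_i=[c_i]$ and put $f(i)=(c_i,g(i))$. Then $f(x)\in T$ iff $g(x)\in R_{x(D)}$. This says that $x\approx_gx'$ for some $x'\in R$, that is, $x\in R$.
\end{proof}

For $\sigma=(c,z)$, we write $\sigma_m$ for $z_m$. The next proposition is the point at which the ultrapower is needed.

\begin{proposition}\label{p:nor}
There is a ground map $\nu:\Pow(\Sigma)\to\Sigma$ such that, for all $X\in\Delta\Pow(\Sigma)$,
\[
\nu(X)\in T\iff\text{there is no }\sigma\in T\text{ with }\sigma\eps X.
\]
\end{proposition}
\begin{proof}
The right-hand side is definable, so it suffices to find a trace for it. Let $g_0$ be constant, and let
\[
g_{m+1}(X)=\{(\sigma_0,\dots,\sigma_m):\sigma\in X\}.
\]
This function takes at most $\beth_{m+1}$ values. Assume $X\approx_gX'$, $\sigma\eps X$ and $\sigma\in T$. We construct $\sigma'\eps X'$ with $\sigma'\in T$.

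Partition $\St(\B)$ into finitely many clopen sets on which $X$, $X'$ and $\sigma$ are constant. On the piece that contains $D$ we have $X=X'$, and we put $\sigma'=\sigma$. On any other piece, the equality $g_{m+1}(X)=g_{m+1}(X')$ gives an element of $X'$ in ${}^*\Sigma$ that agrees with $\sigma$ at coordinates $0,\dots,m$. By Lemma~\ref{l:over}, one element works for all $m\in\N$. We take it as the value of $\sigma'$ on that piece.

Then $\sigma'\in\Delta\Sigma$, $\sigma'\eps X'$, $\sigma'(D)=\sigma(D)$, and $\sigma'_m=\sigma_m$ for all $m\in\N$. Hence $\sigma'\in T$.
\end{proof}

\section{The pole}\label{s:pole}

We take one instruction $\gamma_X$ for each ground $X\subseteq\Sigma$. Which of them are unrestricted will be decided later.

The \emph{skeleton} of a term, stack or process is obtained by replacing every occurrence of an instruction by a hole, including inside continuations. There are countably many skeletons. If $s$ has $n$ holes, $s[X_1,\dots,X_n]$ is the result of filling them with $\gamma_{X_1},\dots,\gamma_{X_n}$. For fixed $s$ this is a ground function, so it can be lifted.

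\begin{definition}
An element of $\Delta\Lambda$ or $\Delta\Pi$ is \emph{sound} if it equals $s[X_1,\dots,X_n]$ for a ground skeleton $s$ and some $X_i\in\Delta\Pow(\Sigma)$ with $\nu(X_i)\in T$.
\end{definition}

Thus the instructions of a sound object may vary over $\St(\B)$, but its skeleton may not. The stack $\omega_0$ is sound, and $t\cdot\pi$ is sound iff both $t$ and $\pi$ are.

\begin{lemma}
There is a ground map $\code:\Pi\to\Sigma$ such that $\pi\in\Delta\Pi$ is sound iff $\code(\pi)\in T$.
\end{lemma}
\begin{proof}
Soundness is definable by Lemma~\ref{l:def}. Consider the trace
\[
g_m(s[X_1,\dots,X_n])=(s,\nu(X_1)_m,\dots,\nu(X_n)_m).
\]
Suppose that $s[\bar X]$ is sound and $s[\bar X]\approx_g\pi'$. Then $\pi'$ has constant skeleton $s$, so $\pi'=s[\bar X']$. Moreover, $\nu(X_i)$ and $\nu(X'_i)$ agree at $D$ and at every coordinate $m\in\N$. Hence $\nu(X_i')\in T$ and $\pi'$ is sound. So soundness is tame, and Proposition~\ref{p:generic} applies.
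\end{proof}

\begin{definition}
Let $\pole$ be the set of processes that evaluate to some $\gamma_X\star\pi$ with $\code(\pi)\in X$.
\end{definition}

\begin{lemma}\label{l:orth}
If $t\in\Delta\Lambda$ and $\pi\in\Delta\Pi$ are sound, then $t\star\pi\eps\pole$ is false.
\end{lemma}
\begin{proof}
Write $t\star\pi=s[X_1,\dots,X_n]$, with $\nu(X_i)\in T$. Run the ground process $s$ with $n$ distinct inert constants in its holes. If none of them ever reaches head position, then no ground instance of $s$ is in $\pole$, and we conclude by transfer.

Otherwise the run stops with the $j$-th constant in front of some stack $\rho$. Write $\rho[\bar Y]$ for the result of replacing the constants in $\rho$ by the $\gamma_{Y_i}$. For all ground $\bar Y$,
\[
s[\bar Y]\in\pole\iff\code(\rho[\bar Y])\in Y_j.
\]
So $t\star\pi\eps\pole$ would give $\code(\rho[\bar X])\eps X_j$ by transfer. But $\rho[\bar X]$ is sound, so its code is in $T$. This contradicts $\nu(X_j)\in T$.
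\end{proof}

We say that $F\in\Delta\Pow(\Pi)$ \emph{holds} if there is no sound $\pi\eps F$. We write $\code[F]$ for the direct image of $F$, a lifted ground function of $F$.

\begin{lemma}\label{l:dich}
For $F\in\Delta\Pow(\Pi)$, the following are equivalent: $F$ holds; $\gamma_{\code[F]}$ is sound; there is a sound $t\eps F^\pole$.
\end{lemma}
\begin{proof}
By transfer, the $\sigma\eps\code[F]$ are exactly the $\code(\pi)$ with $\pi\eps F$. So the first two statements are equivalent by Proposition~\ref{p:nor}. Also by transfer, $\gamma_{\code[F]}\eps F^\pole$, so the second implies the third. The third implies the first by Lemma~\ref{l:orth}.
\end{proof}

\begin{definition}
Each $F\in\Delta(\Pow(\Pi)^{\N^k})$, in particular each parameter, \emph{denotes} the relation $\{\bar x\in(\Delta\N)^k:F(\bar x)\text{ holds}\}$. Let $\M$ be the second-order structure with individuals $\Delta\N$, with the lifted function symbols, and with these relations. In $\M$, the connective $\ia$ is read as implication from a true equality.
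\end{definition}

The characteristic Boolean algebra of $\M$ is $\Delta2$, which we identify with $\B$.

\begin{lemma}\label{l:rel}
\begin{enumerate}
\item If $R\subseteq(\Delta\N)^{k+n}$ is definable and $\bar z\in(\Delta\N)^n$, then $R(\cdot,\bar z)$ is a relation of $\M$. If $n=0$, it is denoted by a parameter.
\item The restriction to $\B$ of a relation of $\M$ is admissible in $\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $R$ is tame, it is the preimage of $T$ under a ground $f$. Put
\[
F(\bar z)(\bar x)=\{\gamma_{\{f(\bar x,\bar z)\}}\cdot\omega_0\}.
\]
For lifted $\bar x,\bar z$, this singleton has exactly one $\eps$-element. By Proposition~\ref{p:nor}, that element is sound iff $f(\bar x,\bar z)\notin T$. So $F(\bar z)$ denotes $R(\cdot,\bar z)$.

(2) The relation ``$F(\bar x)$ holds'' between $F$ and $\bar x$ is definable. Write $F=s(\bar a)$ and take $\bar a$ as parameters. An element $b\in\B$ is given by the scheme $(1;0)$ at $(b,\neg b)$ if $b\in D$, and by $(0;1)$ at $(\neg b,b)$ otherwise.
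\end{proof}

In particular, singletons are relations of $\M$, so that Leibniz equality is true equality.

\begin{proposition}\label{p:truth}
Let $A$ be a closed formula and $\gamma_A=\gamma_{\code[\fv A]}$. Then $\gamma_A$ realizes $A$, and the following are equivalent: $\M\models A$; $\gamma_A$ is sound; $A$ has a sound realizer.
\end{proposition}
\begin{proof}
The first claim follows from the definition of $\pole$. For an arbitrary formula $A$, the set $\fv A$ is a ground function of the values of its free variables, so it can be evaluated at lifted values. We show by induction that $\fv A$ holds iff $A$ is true in $\M$ at these values. Lemma~\ref{l:dich} then gives the result.

The atomic case is the definition of $\M$, and $\fv\bot$ contains the sound stack $\omega_0$. The other cases use transfer.
\begin{itemize}
\item The $\eps$-elements of $\fv{A\to B}$ are the $t\cdot\pi$ with $t\eps|A|$ and $\pi\eps\fv B$. By Lemma~\ref{l:dich}, one of them is sound iff $\fv A$ holds and $\fv B$ does not.
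\item We have $\pi\eps\fv{(a=b)\ia A}$ iff $a=b$ and $\pi\eps\fv A$.
\item We have $\pi\eps\fv{\forall x\,A}$ iff $\pi\eps\fv A$ for some lifted value of $x$. The same goes for $\forall X$.\qedhere
\end{itemize}
\end{proof}

\section{Models with $\gim\cong\B$ for any $\B$}\label{s:iso}

\begin{theorem}\label{t:iso}
Let $\B$ be a Boolean algebra with at least two elements. There are a set of instructions, a pole $\pole$, and a structure $\M$ for the realizability language such that:
\begin{enumerate}
\item the characteristic Boolean algebra of $\M$ is isomorphic to $\B$;
\item $\M$ is full: its second-order quantifiers range over all relations, and every relation interprets a parameter;
\item $\Th(\pole)$ is the set of closed formulas that are true in $\M$.
\end{enumerate}
In particular, $\pole$ is consistent and $\Th_2(\pole)$ is the full second-order theory of $\B$.
\end{theorem}
\begin{proof}
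Use the trivial forcing. Let $\A$ be $\B$ with any ultrafilter, a one-point order $L$, and a predicate for each element. Every relation on $\A$ is defined by a ground formula without parameters, so every relation on $\Delta\N$ is definable. Lemma~\ref{l:rel} gives (2).

Declare an instruction unrestricted iff it is sound. Then all proof-like terms are sound, and (3) follows from Proposition~\ref{p:truth}.
\end{proof}

\begin{remark}
The number of instructions has to grow with $\B$. Distinct subsets of $\B$ need distinct parameters, so $2^{|\B|}\le2^{|\Pi|}$.
\end{remark}

If $\B$ is countably infinite, we may take its underlying set to be $\N$, so that its operations are function symbols. Let $\mathrm{Iso}_\B$ be the closed formula saying that $\Nat$ is closed under these operations, and that some binary relation is an isomorphism from the resulting algebra onto $\gim$.

\begin{theorem}\label{t:count}
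Let $\B$ be a countably infinite Boolean algebra. The countable calculus has a consistent pole whose theory contains $\mathrm{Iso}_\B$, as well as $\gim\models A$ for every first-order sentence $A$ true in $\B$.
\end{theorem}
\begin{proof}
We first give $\Nat$ a first-order description, by Krivine's storage argument \cite{K1}. Let $\bar0$ and $\mathsf s$ be the Church zero and successor, and let $\overline{n+1}=\mathsf s\,\bar n$. Let $\Num$ be the parameter $n\mapsto\{\bar n\cdot\pi:\pi\in\Pi\}$. In any calculus and for any pole:
\begin{itemize}
\item $\lambda u.\cc\,u$ realizes $\forall x(\neg\Num(x)\to\Nat(x))$, since $k_\pi$ realizes $\Num(n)$ when $\pi\in\fv{\Nat(n)}$;
\item $\lambda k.k\bar0$ realizes $\neg\Num(0)$;
\item $\lambda u.\lambda k.u(\lambda m.k(\mathsf sm))$ realizes $\forall x(\neg\Num(x)\to\neg\Num(x+1))$.
\end{itemize}
So the equivalence of $\Nat$ and $\neg\Num$ has a pure realizer.

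Take $\pole$ and $\M$ from the proof of Theorem~\ref{t:iso}. As $\M$ is full, $\Nat$ defines $\N$ in it, and some parameter $F$ denotes an isomorphism from $\B$ onto $\Delta2$. Let $H$ be the formula that says so, with $\neg\Num$ in place of $\Nat$. Write $H$ and the required formulas $\gim\models A$ using only $F$, $\Num$, $\bot$, $\to$, $\ia$ and $\forall x$. Let $\mathcal E$ be the countable set of all numerical instances of their subformulas, together with $\bot$.

For a set $\Gamma_0$ of instructions, let $\Lambda_0$ and $\Pi_0$ be the sets of terms and stacks built from $\Gamma_0$. By closing off in $\omega$ steps, choose a countable $\Gamma_0$ such that:
\begin{itemize}
\item $\Gamma_0$ contains $\gamma_C$ for every $C\in\mathcal E$;
\item if $C\in\mathcal E$ and $t\in\Lambda_0\setminus|C|$, then $t\star\pi\notin\pole$ for some $\pi\in\fv C\cap\Pi_0$.
\end{itemize}
Restrict the pole and the parameters to this subcalculus. By induction on $C\in\mathcal E$, the new falsity value of $C$ is $\fv C\cap\Pi_0$, and its new set of realizers is $|C|\cap\Lambda_0$. Therefore $H$ and the formulas $\gim\models A$ still have proof-like realizers, and $\bot$ still has none. By adequacy, $\mathrm{Iso}_\B$ is realized.

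Finally, $\Gamma_0$ may be taken to contain infinitely many instructions of each kind. Indeed, $\gamma_{\{\sigma\}}$ is sound iff $\sigma\notin T$, and there are infinitely many ground $\sigma$ both in and out of $T$.
\end{proof}

\section{The second-order theories of $\gim$}\label{s:theories}

\begin{theorem}\label{t:main}
For a set $\mathcal T$ of sentences, the following are equivalent:
\begin{enumerate}
\item $\mathcal T$ contains every generically valid sentence and is closed under modus ponens;
\item $\mathcal T=\Th_2(\pole)$ for some pole, over some set of instructions;
\item $\mathcal T=\Th_2(\mathcal S)$ for some realizability structure, over some set of instructions.
\end{enumerate}
Moreover, a sentence $A$ is generically valid iff, over every set of instructions, $\gim\models A$ has a pure realizer common to all poles.
\end{theorem}

We prove that (1) implies (2) in Section~\ref{ss:complete}. Clearly (2) implies (3). Proposition~\ref{p:valid} will show that generically valid sentences have pure realizers in every structure, so that (3) implies (1). The last assertion follows from that proposition, and from (2) applied to the set of generically valid sentences.

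\subsection{Realizing a given theory}\label{ss:complete}

The relations of $\M$ can only use parameters from lifted sets. We use $L$ to make all elements of a generic algebra available in this way.

Given a generic algebra $\A$, choose a linear order $L$ and a labelling $h:L\to\A$ such that every label occurs between any two points, and above and below any point. To obtain it, start with an ordered copy of $\A$, and repeat $\omega$ times the insertion of such a copy just before and just after every point. Let $\A^+$ be the disjoint union of $\A$ and $L$, equipped with the order and the graph of $h$.

\begin{lemma}\label{l:labels}
Carry out the construction of Sections~\ref{s:power} and~\ref{s:pole} with $\A^+$. Then the restrictions to $\B$ of the relations of $\M$ are exactly the admissible relations of $\A$ on $\B$.
\end{lemma}
\begin{proof}
Let $\phi(\bar x,\bar y)$ be a ground formula, with $\bar x$ ranging over $\A$ and $\bar y$ over $L$. For each order type $\tau$ of $\bar y$, there is a ground formula $\phi_\tau$ such that, for $\bar l$ of type $\tau$,
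\[
\A^+\models\phi(\bar a,\bar l)\iff\A\models\phi_\tau(\bar a,h(\bar l)).
\]
It is defined by recursion on $\phi$. An existential quantifier over $L$ becomes a finite disjunction over the position of the new point. If this point is none of the old ones, its label is arbitrary, and is quantified over $\A$. So $\A^+$ has no new admissible relation on $\B$, and Lemma~\ref{l:rel}(2) gives one inclusion.

Conversely, consider an admissible relation $\phi(\cdot,\bar a)$ on $\B$. If $\B=\{0,1\}$, it is the lift of a ground relation. Otherwise there is $b\notin D$ with $b\neq0$. For such $b$ and $l\in L$, let $z_{b,l}\in\Delta\N$ be $l$ on $b$ and $0$ elsewhere. This element determines $l$. Let $R(\bar x,\bar z)$ say that $\bar x$ lies in $\B$, and that for some such $b$ and some $\bar l$ we have $z_j=z_{b,l_j}$ for all $j$ and $\A\models\phi(\bar x,h(\bar l))$. This relation is definable. Choosing $\bar l$ with labels $\bar a$, we obtain $\phi(\cdot,\bar a)$ as a section of $R$. Lemma~\ref{l:rel}(1) applies.
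\end{proof}

\begin{proof}[Proof that (1) implies (2)]
For each sentence $E$ that is not generically valid, choose a forcing notion $P_E$ and a name for a generic algebra $\A_E$ in which $E$ is forced to be false. Take the disjoint union of the $P_E$, with the name that gives $\A_E^+$ below $P_E$. Symbols foreign to $\A_E^+$ are interpreted as empty. Sections~\ref{s:power} and~\ref{s:pole} produce a single ground pole $\pole$.

Declare unrestricted exactly the instructions $\gamma_{\gim\models A}$ with $A\in\mathcal T$. Then $\mathcal T\subseteq\Th_2(\pole)$ by Proposition~\ref{p:truth}.

Conversely, let $t$ be a proof-like realizer of $\gim\models C$. Its instructions come from sentences $A_1,\dots,A_n\in\mathcal T$. Suppose that
\[
E=A_1\to\dots\to A_n\to C
\]
is not generically valid, and force with $P_E$. By Lemma~\ref{l:labels}, $\M$ satisfies each $\gim\models A_i$, but not $\gim\models C$. By Proposition~\ref{p:truth}, the instructions of $t$ are sound. So $t$ is a sound realizer of a formula that is false in $\M$, which the same proposition forbids. Hence $E$ is generically valid, so $E\in\mathcal T$ and $C\in\mathcal T$.
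\end{proof}

\subsection{Krivine's ultrafilter}

Fix a nonempty realizability structure $\mathcal S$ over any set of instructions, and let $\Omega$ be the set of maps $\mathcal S\to\Pow(\Pi)$. We extend the realizability language as follows. Every nonempty set is a sort, and every function between products of sorts is a symbol. A quantifier is interpreted as a union over its sort. For $a$ of sort $\Omega$, the atomic formula $\Tr(a)$ has falsity value $a(\pole)$ at the pole $\pole$.

A predicate variable on $I$ is a variable $X$ of sort $\Omega^I$, and $X(a)$ abbreviates $\Tr(X(a))$. For $I=\N^k$ this gives the same falsity values as before. We write $\bv{S(\bar x)}$ for the characteristic function of a ground relation $S$, with values in the sort $2$.

Let $\mathsf R$ be the class of closed formulas that have a pure realizer with respect to $\mathcal S$. The three facts recalled in Section~\ref{s:sem} hold for all sorts, with the same proofs. So $\mathsf R$ is closed under deduction and contains all true Horn clauses. In particular, it identifies the sort $2$ with $\gim$. It has two further properties.
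\begin{enumerate}
\item[(R1)] For each formula $\phi(\bar x)$, there is a ground $f$ such that $\forall\bar x\,(\phi(\bar x)\leftrightarrow\Tr(f(\bar x)))$ is in $\mathsf R$. Take $f(\bar x)(\pole)=\fv{\phi(\bar x)}_\pole$.
\item[(R2)] On any ordinal sort, $\mathsf R$ says that the relation $\bv{x<y}=1$ is well founded \cite{K4}. Indeed, Turing's combinator satisfies $Y\star t\cdot\pi\succ t\star Yt\cdot\pi$. If $t$ realizes $\forall x(\forall y(\bv{y<x}=1\ia X(y))\to X(x))$, then $Yt$ realizes every $X(x)$, by induction on $x$.
\end{enumerate}
By (R1), comprehension holds at every sort, so we may reason in $\mathsf R$ as in classical higher-order logic. We say that $x=y$ \emph{on} $b$ if $b\le\bv{x=y}$. Elements can be glued along a finite partition of $1$, using the function ``if--then--else''. The rules for such computations are Horn clauses.

The next proposition, and the definition of $D$ in its proof, are due to Krivine \cite{K4} in the setting of set theory. We include a proof for our language and for sets of poles.

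\begin{proposition}\label{p:ultra}
Let $\theta>|\Omega|$ be a cardinal. There is a formula $D(b)$ such that, in $\mathsf R$, $D$ is an ultrafilter of $\gim$ and the relation $\bv{x<y}\in D$ is well founded on the sort $\theta$.
\end{proposition}
\begin{proof}
We reason in $\mathsf R$. On the sorts $\theta$ and $\theta+\theta$, write $x<_by$ for $b\le\bv{x<y}$. Call $x$ \emph{$b$-ill} if it belongs to a set with no $<_b$-minimal element. This depends only on $x$ on $b$. Every element is $0$-ill, and none is $1$-ill by (R2). If $a\wedge b=0$, $x$ is $a$-ill and $y$ is $b$-ill, then the element equal to $x$ on $a$ and to $y$ elsewhere is $(a\vee b)$-ill: glue the two witnessing sets.

Let $D$ be the set of $b$ such that no element of sort $\theta$ is $b$-ill. It is upward closed, and contains $1$ but not $0$. If it contains the join of two disjoint elements, it contains one of them. To see that it is an ultrafilter, it remains to prove the following.

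\smallskip
\emph{No two elements of $D$ are disjoint.} For any $a,b$, let $\preceq_{ab}$ be the least relation on the sort $\theta$ such that
\[
x\preceq_{ab}y\iff\forall x'<_ax\ \exists y'<_by\ \ x'\preceq_{ab}y'.
\]
It depends only on $x$ on $a$ and on $y$ on $b$. By (R1), there is a ground $g:\theta\to\Omega^{2\times2}$ such that $z\preceq_{ab}z$ iff $\Tr(g(z)(a,b))$. Since $\theta>|\Omega|$, there are ground $\alpha<\beta<\theta$ with $g(\alpha)=g(\beta)$.

Suppose that $a,b\in D$ are disjoint. Given $y$, let $z$ and $z'$ be equal to $\alpha$ and $\beta$ on $a$, and to $y$ elsewhere. Then $g(z)=g(z')$, so $\alpha\preceq_{ab}y$ iff $\beta\preceq_{ab}y$. As $\alpha<_a\beta$, the latter implies $\alpha\preceq_{ab}y'$ for some $y'<_by$. Thus $\{y:\alpha\preceq_{ab}y\}$ has no $<_b$-minimal element, and it is empty because $b\in D$. Hence $\alpha\not\preceq_{ab}\alpha$, and symmetrically $\alpha\not\preceq_{ba}\alpha$.

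Call $(x,y)$ bad if $x\not\preceq_{ab}y$ and $y\not\preceq_{ba}x$. These two failures have witnesses $x'<_ax$ and $y'<_by$, and $(x',y')$ is again bad. Since $(\alpha,\alpha)$ is bad, $\alpha$ is $a$-ill. This contradicts $a\in D$.

\smallskip
\emph{Well-foundedness.} Suppose that $X$ is a nonempty set in which every $y$ has some $y'\in X$ with $\bv{y'<y}\in D$. Let $Z$ be the set of $x$ of sort $\theta+\theta$ such that, for some $b\in D$ and $y\in X$, we have $x=\theta+y$ on $b$ and $x$ is $\neg b$-ill. Taking $b=1$ shows that $Z$ is nonempty.

Given such $x,b,y$, choose $y'\in X$ with $b'=b\wedge\bv{y'<y}\in D$. Then $e=b\wedge\neg b'$ is not in $D$, so there is an $e$-ill $w$ of sort $\theta$. There is also a $\neg b$-ill $x''<_{\neg b}x$. Let $x'$ be $\theta+y'$ on $b'$, $w$ on $e$, and $x''$ on $\neg b$. Then $x'<_1x$. Moreover, $x'$ is $\neg b'$-ill, so $x'\in Z$. Thus $Z$ has no $<_1$-minimal element, contrary to (R2).
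\end{proof}

To read a ground relation $S$ \emph{modulo $D$} is to replace $S(\bar x)$ by $\bv{S(\bar x)}\in D$. \L o\'s's theorem holds in $\mathsf R$, by the usual induction with ground Skolem functions: true first-order statements about ground sets and relations remain true modulo $D$. By Proposition~\ref{p:ultra}, a ground relation with a rank function into $\theta$ also remains well founded modulo $D$.

\subsection{Realizing the valid sentences}

\begin{proposition}\label{p:valid}
If $A$ is generically valid, then $\gim\models A$ has a pure realizer with respect to every realizability structure.
\end{proposition}
\begin{proof}
We may assume that the structure is nonempty, and we keep the notation above. We shall write down a ground infinitary theory $\Theta$ whose models are generic algebras falsifying $A$. It must then be refutable, and we shall carry out its refutation in $\mathsf R$.

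\smallskip
\emph{Satisfaction in $\mathsf R$.} Let $k$ bound the arities in $A$. Let $\tau$ be the finite relational vocabulary with symbols for equality, a Boolean algebra $\B$, a subset $D$, and, for each $j\le k$, a set $P_j$ and a membership relation between $\B^j$ and $P_j$. In $\mathsf R$, the algebra $\gim$, an ultrafilter of it, and all its relations of arity at most $k$ form a $\tau$-structure $\mathfrak B$, with extensional equality on the $P_j$. The elements of $\mathfrak B$ can be represented in one sort $I$. A valuation of countably many variables and constants is then represented by its graph, in the sort $W=\Omega^{\N\times I}$. Put
\[
\kappa=|\Omega^W|,\qquad\theta=(2^\kappa)^+,
\]
and take for $D$ the ultrafilter given by Proposition~\ref{p:ultra}.

Let $\mathcal F$ be the set of formulas of $L_{\kappa^+\omega}(\tau)$ built with $\neg$, $\bigvee$ and $\exists$ from countably many variables and constants. We require each formula to contain finitely many constants and free variables. Then $|\mathcal F|\le2^\kappa$, and the subformula relation has rank less than $\theta$.

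In $\mathsf R$, read the syntax of $\mathcal F$ modulo $D$. The subformula relation is well founded, so Tarski's clauses define a predicate $\Sat(\phi,s)$, saying that the valuation $s$ satisfies $\phi$ in $\mathfrak B$. It depends only on $\phi$ modulo $D$. The usual coincidence and substitution lemmas hold. Indeed, their proofs use only induction on formulas and on integers, and first-order facts about syntax, all of which are available modulo $D$. For a fixed finitary formula, $\Sat$ agrees with truth in $\mathfrak B$.

By (R1), there is a ground $f:\mathcal F\to\Omega^W$ such that $\Sat(\phi,s)$ iff $\Tr(f(\phi)(s))$. We claim that, in $\mathsf R$,
\begin{equation}\label{e:f}
\bv{f(\phi)=f(\psi)}\in D\quad\text{implies}\quad\forall s\,(\Sat(\phi,s)\leftrightarrow\Sat(\psi,s)).
\end{equation}
To see this, let $\psi'$ be $\psi$ on $\bv{f(\phi)=f(\psi)}$ and $\phi$ elsewhere. Then $f(\psi')=f(\phi)$, and $\psi'=\psi$ modulo $D$.

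\smallskip
\emph{The theory $\Theta$.} Let $\Theta\subseteq\mathcal F$ consist of the following closed formulas, where $\phi$ and $\psi$ range over the constant-free formulas of $\mathcal F$:
\begin{enumerate}
\item[(a)] the equality axioms, the statement that $\B$ is a Boolean algebra with at least two elements and $D$ an ultrafilter of it, and $\neg A$ with second-order quantifiers ranging over the $P_j$;
\item[(b)] the universal closures of $\exists X\in P_j\ \forall\bar x\in\B^j\ (\bar x\in X\leftrightarrow\phi)$, for $j\le k$ and $X$ not free in $\phi$;
\item[(c)] the universal closures of $\phi\leftrightarrow\psi$, whenever $f(\phi)=f(\psi)$.
\end{enumerate}
Reason in $\mathsf R$, and assume that $\gim\models A$ fails. Then $\mathfrak B$ satisfies every formula that belongs to $\Theta$ modulo $D$. For (a), a finite list, this is the assumption together with Proposition~\ref{p:ultra}. For (b) it is comprehension, and for (c) it is~\eqref{e:f}.

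\smallskip
\emph{$\Theta$ has no model in any generic extension.} Suppose that $\A$ is one, with equality made standard by taking a quotient. For each finite set $\bar v$ of variables, the constant-free formulas of $\mathcal F$ with free variables in $\bar v$ take at most $\kappa$ values under $f$. Choose in $V$ one such formula for each value.

By recursion in $V$, every ground formula is equivalent in $\A$ to a formula of $\mathcal F$. The only case to consider is a large disjunction. By (c), its members can be replaced by the chosen representatives, and then there are at most $\kappa$ of them. By (b), it follows that the admissible relations on $\B$ of arity $j\le k$ are exactly the extensions of the elements of $P_j$. By (a), $\A$ is a generic algebra in which $A$ is false. This contradicts generic validity.

\smallskip
\emph{The refutation.} Define inductively in $V$ the \emph{refutable} finite sets $p$ of closed formulas of $\mathcal F$, by the tableau rules. That is, $p$ is refutable if it contains a formula and its negation, or if one of the following holds:
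\begin{itemize}
\item $p\cup\{\phi\}$ is refutable, where $\phi\in\Theta$ or $\neg\neg\phi\in p$;
\item $\bigvee\Psi\in p$, and $p\cup\{\phi\}$ is refutable for every $\phi\in\Psi$;
\item $\neg\bigvee\Psi\in p$, and $p\cup\{\neg\phi\}$ is refutable for some $\phi\in\Psi$;
\item $\exists v\,\phi\in p$, and $p\cup\{\phi(c)\}$ is refutable for some constant $c$ not in $p$;
\item $\neg\exists v\,\phi\in p$, and $p\cup\{\neg\phi(c)\}$ is refutable for some constant $c$.
\end{itemize}
There are at most $2^\kappa$ sets $p$, so each refutable set appears at a stage less than $\theta$.

The empty set is refutable. Otherwise, pass to a generic extension in which $\mathcal F$ is countable. Meeting the countably many requirements one at a time, build an increasing chain of non-refutable sets whose union is a Hintikka set containing $\Theta$. Its constants form a model of $\Theta$; this is the model existence theorem \cite{Kei}. We have just seen that there is no such model.

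Finally, reason in $\mathsf R$ and assume that $\gim\models A$ fails. Modulo $D$, the stages are well founded, and each refutable set is justified by one of the rules from sets of earlier stage. Each rule is correct for $\Sat$, since $\mathfrak B$ satisfies $\Theta$. By induction on stages, no refutable set is satisfied by a valuation. This is absurd for the empty set. Hence $\gim\models A$ belongs to $\mathsf R$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{corollary}\label{c:sat}
A sentence belongs to $\Th_2(\mathcal S)$ for some consistent structure $\mathcal S$ iff it is true in some generic algebra.
\end{corollary}
\begin{proof}
If $A$ is true in no generic algebra, then $\neg A$ belongs to every $\Th_2(\mathcal S)$. Otherwise, apply Theorem~\ref{t:main} to the set of all $C$ such that $A\to C$ is generically valid. This set contains $A$ but not $\bot$.
\end{proof}

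\begin{corollary}
There is a consistent pole realizing that $\gim$ has more than two elements and exactly one ultrafilter.
\end{corollary}
\begin{proof}
Feferman's symmetric extension has no nonprincipal ultrafilter on $\N$ \cite{Fef}. In that model, $2\times\Pow(\N)/\mathrm{fin}$ has exactly one ultrafilter. Apply the remark at the end of Section~\ref{s:sem} and Corollary~\ref{c:sat}.
\end{proof}

No Boolean algebra of $V$ has this property. So generic algebras cannot be replaced by ordinary ones in Theorem~\ref{t:main}.

\section{Concluding remarks}

The isomorphism type of $\gim$ is unconstrained, and its possible second-order theories are now known. Three questions are left open. First, Theorem~\ref{t:main} lets the set of instructions be large. For the countable calculus we obtain all countable isomorphism types, but no description of the second-order theories. Second, Theorem~\ref{t:iso} gives complete theories in the whole language of $\gimel\N$, but we have not characterized all the theories in that language. Third, we have not treated quantifiers above second order, or realizability models of set theory.

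\end{document}
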